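\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{tikz}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\crefname{observation}{Observation}{Observations}

\title{Minimum Triangulations of Convex 3-Polytopes: \\ Tight Hardness of Approximation}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We study how well one can approximate the minimum number of tetrahedra in a triangulation of a convex $3$-polytope. For a polytope with $n$ vertices, at least $n-3$ tetrahedra are needed, and coning from any vertex uses at most $2n-7$. Computing the minimum is NP-hard [Below, De Loera, and Richter-Gebert; J.~Algorithms 2004], and the best known approximation ratio is $2-\Omega(1/\sqrt n)$ [Chin, Fung, and Wang; DCG 2001]. It has remained open whether a constant ratio below $2$, or even an approximation scheme, is possible.

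In this paper, we show that the factor $2$ is optimal unless $\mathrm{P}=\mathrm{NP}$. For every $\eps>0$, it is NP-hard to distinguish simplicial polytopes that have a triangulation with at most $(1+\eps)n$ tetrahedra from those that need at least $(2-\eps)n$. As a consequence, the minimum number of interior edges has no constant-factor approximation.

The proof adapts the combination of \emph{blowups} and \emph{conflict graphs} that recently gave NP-hardness for flipping non-crossing spanning trees [Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber; arXiv 2026]. Our main addition is a recursive gadget that enforces a choice even when almost all of its parts are ignored.
\end{abstract}

\section{Introduction}\label{sec:intro}

Splitting a polyhedron into tetrahedra is a basic task in computational geometry, with uses ranging from mesh generation to volume computation. All triangulations of a convex polygon have the same size, but this fails in space. A cube can be triangulated with five or with six tetrahedra, and some convex polytopes have triangulations of both linear and quadratic size. It is therefore natural to ask for a smallest one.

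Let $P$ be a convex $3$-polytope, given by its $n$ vertices with rational coordinates. A \emph{triangulation} of $P$ is a set of tetrahedra spanned by vertices of $P$ that cover $P$ and intersect pairwise in common faces. We write $\mt(P)$ for the minimum number of tetrahedra in a triangulation. By Euler's formula, a triangulation with $k$ interior edges has exactly $n-3+k$ tetrahedra. On the other hand, we can triangulate the boundary and join one vertex to all triangles that avoid it. This gives
\[
  n-3\le\mt(P)\le 2n-7,
\]
and with it a very simple $2$-approximation.

In 1992, Bern and Eppstein~\cite{BE} asked whether a minimum triangulation can be found in polynomial time. Below, De Loera, and Richter-Gebert~\cite{BDR} proved that this is NP-hard. In 2001, Chin, Fung, and Wang~\cite{CFW} lowered the approximation ratio to $2-\Omega(1/\sqrt n)$ for simplicial polytopes. They also showed that this is the best possible for algorithms that look only at the combinatorial structure of $P$. Their barrier says nothing about algorithms that use the coordinates. To our knowledge, no constant ratio below $2$ has been achieved since, and no constant ratio above $1$ has been excluded.

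In this work, we close the gap: it is hard to tell which of the two trivial bounds is nearly attained.

\begin{restatable}{theorem}{main}\label{thm:main}
For every fixed $\eps>0$, it is NP-hard to decide whether a given simplicial convex $3$-polytope $P$ with $n$ vertices satisfies $\mt(P)\le(1+\eps)n$ or $\mt(P)\ge(2-\eps)n$, under the promise that one of the two holds.
\end{restatable}

The triangulations of a pyramid are exactly the cones over the triangulations of its base. Hence the lower bound extends to higher dimensions.

\begin{corollary}\label{cor:ratio}
Unless $\mathrm{P}=\mathrm{NP}$, for no $\eps>0$ and no fixed dimension at least $3$ can the minimum size of a triangulation of a convex polytope be approximated within $2-\eps$ in polynomial time. In dimension $3$, the constant $2$ is best possible.
\end{corollary}

Moreover, the two cases of \cref{thm:main} correspond to at most $\eps n+3$ and at least $(1-\eps)n$ interior edges.

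\begin{corollary}\label{cor:edges}
It is NP-hard to approximate the minimum number of interior edges in a triangulation of a convex $3$-polytope within any constant factor.
\end{corollary}

\Cref{tab:overview} compares these statements with earlier results.

\begin{table}[htb]
\caption{Approximating minimum triangulations of convex polytopes. The mark [*] refers to this paper.}
\label{tab:overview}
\begin{tabular}{|| l c || c c c ||}
\hline
objective & dimension & ratio achieved & NP-hard before & NP-hard now\\
\hline\hline
tetrahedra & $3$ & $2-\Omega(1/\sqrt n)$~\cite{CFW} & exact~\cite{BDR} & $2-\eps$ [*]\\
interior edges & $3$ & -- & exact~\cite{BDR} & every constant [*]\\
simplices & fixed, $\ge4$ & -- & exact~\cite{BDR} & $2-\eps$ [*]\\
\hline
\end{tabular}
\end{table}

Our starting point is the NP-hardness proof of Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber~\cite{BDKUV} for the flip distance of non-crossing spanning trees. They \emph{blow up} each of $N$ local objects into about $\beta$ copies. A copy costs one step if its object is handled directly and two steps otherwise, and a \emph{conflict graph} tells which objects can be handled directly together. If at most $k$ of them can, the optimum is roughly $\beta(2N-k)$, and everything else in the instance is negligible.

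The same accounting applies to tetrahedra, with objects that we call \emph{ears}. To reach the factor $2$, we need instances in which either all ears can be handled directly or almost none can. We therefore group the ears into gadgets. If even a small fraction of the ears of a gadget is handled directly, the triangulation must join the gadget to one of its \emph{target} vertices. These choices are the vertices of our conflict graph.

\subparagraph{Outline.}
\Cref{sec:related} places the result among earlier work, and \cref{sec:concepts} sets up ears and blowups. In \cref{sec:conflict}, we construct conflict graphs whose independence number is hard to approximate. In \cref{sec:gadget}, we build the gadget. \Cref{sec:hardness} realizes the conflict graphs by polytopes and proves \cref{thm:main}. Open questions are collected in \cref{sec:conclusion}.

\subsection{Related work}\label{sec:related}
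Three lines of research meet in our proof.

\subparagraph{Small triangulations of polyhedra.}
Sleator, Tarjan, and Thurston~\cite{STT} showed that some polytopes need $2n-10$ tetrahedra. Ratios below $2$ are known under restrictions on the vertex degrees~\cite{FCP}. Sch\"onhardt~\cite{Sch} found a non-convex polyhedron without any triangulation, and Ruppert and Seidel~\cite{RS} used it to prove that triangulability is NP-complete.

The work closest to ours is~\cite{BDR}. It forces Sch\"onhardt polyhedra inside a convex polytope by means of the \emph{vertex-edge chains} of Below, Brehm, De Loera, and Richter-Gebert~\cite{BBDR}. Our blown-up ears are such chains, and the idea that a twisted triple of edges forces the use of a distant vertex comes from~\cite{RS,BDR}. In~\cite{BDR}, giving up a single chain disables a gadget, and an unsatisfiable formula is only shown to cost one chain out of an unbounded number. This gives no constant gap.

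\subparagraph{Blowups and conflict graphs.}
Both notions were introduced by Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} to bound the diameter of the flip graph of non-crossing spanning trees, and they were turned into a hardness proof in~\cite{BDKUV}. Dorfer~\cite{Dorfer} then adapted them to flips in convex polygons. In these works, conflicts are directed and express the order of flips. Ours are undirected and express that two triangles cross.

\subparagraph{Recursive constructions.}
Our gadget repeatedly replaces a triangle by a flattened copy of a pattern of three. Pach and Tardos~\cite{PT} used this kind of recursion for segments that are hard to separate by straight cuts. The lists in \cref{sec:conflict} follow the reductions from \textsc{Label Cover} to covering and allocation problems~\cite{Feige,KLMM}. Their level-by-level composition is in the spirit of Halperin and Krauthgamer~\cite{HK}.

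\section{Fundamental concepts: Ears, blowups, and separation}\label{sec:concepts}

\subparagraph*{Crossings.}
Two triangles \emph{cross} if they are not coplanar and their relative interiors meet. A segment \emph{pierces} a triangle under the same condition. Both relations survive small perturbations, and no two triangles of a triangulation cross.

We also apply these terms to a half-strip $\{p+ru: p\in aa',\ r\ge0\}$ over a segment $aa'$. If it crosses a triangle or is pierced by a segment, then the same is true of the triangle spanned by $a$, $a'$, and $v+ru$, for all $v$ in a given bounded set and all large $r$. Indeed, these triangles approximate every bounded part of the half-strip.

\subparagraph*{Small Parameters.}
Apart from a gadget of constant size, our reduction fixes six parameters one after another, each of them ``sufficiently small''. In every step, the coordinates are rational functions of bounded degree in the new parameter. We impose polynomially many conditions and show that they hold for all small positive values.

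Each condition is a fixed first-order statement about a bounded number of points and affine functions. It is thus a Boolean combination of signs of polynomials of bounded degree in the parameter. The non-zero roots of these polynomials have absolute value at least $2^{-\mathrm{poly}}$. So a valid value of polynomial bit size can be computed in polynomial time, as in~\cite{BDR}. We use this without further comment.

\subparagraph*{Ears and Blowups.}
An \emph{ear} of a polytope $P$ is a tetrahedron $ass'a'$ such that the triangles $ass'$ and $a'ss'$ are facets of $P$. We call $a,a'$ its \emph{ends}, $aa'$ its \emph{chord}, and $s,s'$ its \emph{tops}. A \emph{wall} of the ear is a triangle $ava'$ with $v$ on the segment $ss'$.

Fix $N$ pairwise vertex-disjoint ears of $P$ and an integer $\beta\ge2$. For each of them, let $u=\frac12(s+s'-a-a')$ and define the \emph{chain}
\[
  v_j=s+\tfrac{j}{\beta}(s'-s)+\gamma\, j(\beta-j)\,u,\qquad j=0,\dots,\beta,
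\]
where $\gamma>0$ is sufficiently small. The \emph{blowup} $\beta\cdot P$ is the convex hull of $P$ and all chains.

The vector $u$ points outward from both facets of the ear. The plane through $a,v_j,v_{j+1}$ is close to the plane of the facet $ass'$, and the chain is strictly convex. Hence all other points lie strictly on the inner side of this plane, so $av_jv_{j+1}$ is a facet of $\beta\cdot P$. The same holds for $a'v_jv_{j+1}$. The facets of $P$ that belong to none of the $N$ ears remain facets. Together, all these facets form a closed surface, so there are no others. In particular, $\beta\cdot P$ has $(\beta-1)N$ new vertices, and it is simplicial if $P$ is.

We call an ear \emph{active} in a triangulation of $\beta\cdot P$ if one of the triangles $av_ja'$ is a face of that triangulation. The next lemma is the counterpart of the blowup bounds in~\cite{BKUV,BDKUV}; for a single chain, compare~\cite{BBDR}.

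\begin{lemma}\label{lem:blowup}
Let $P$ have $n_0$ vertices.
\begin{enumerate}[(i)]
\item If some triangulation of $P$ contains all $N$ ears, then $\mt(\beta\cdot P)\le \beta N+n_0^4$.
\item A triangulation of $\beta\cdot P$ with $k$ active ears has at least $\beta(2N-k)$ tetrahedra.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The given triangulation has at most $n_0^4$ tetrahedra, and each ear is the only one of them that contains its edge $ss'$. Replace the ear by the $\beta$ tetrahedra $aa'v_jv_{j+1}$. For $\gamma=0$, this subdivides the ear. For small $\gamma$, no orientation changes, and the boundary becomes that of $\beta\cdot P$.

(ii) Fix an ear with chain $C$. We claim that at least $\beta$ tetrahedra contain $a$ and at least two vertices of $C$. Consider the triangles opposite to $a$ in the tetrahedra at $a$. Their boundary modulo $2$ is a cycle that consists of the path $v_0\cdots v_\beta$ and at least one further vertex. Identify all vertices outside $C$ with one vertex $*$, and discard the degenerate triangles. Only triangles with at least two vertices in $C$ survive. Modulo $2$, they sum to a set of triangles whose boundary is the cycle $v_0\cdots v_\beta*$.

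Split this set into classes that are connected through shared edges. The boundary of each class is a subgraph of the cycle with even degrees, so one class has the whole cycle as its boundary. A class of $j$ triangles has at most $j+2$ vertices, and thus $j\ge\beta$. This proves the claim, which also holds for $a'$.

A tetrahedron counted for both $a$ and $a'$ makes the ear active. So we count at least $\beta$ tetrahedra for an active ear and at least $2\beta$ for any other ear. Each of them has three vertices in the blown-up ear, so none is counted for two ears.
\end{proof}

\subparagraph*{Separated Sets.}
We call finite sets $K_1,\dots,K_r\subset\mathbb R^3$ \emph{separated} if there are affine functions $G_1,\dots,G_r$ such that $G_i>G_j$ on $K_i$ whenever $i\ne j$. For example, two sets on strictly opposite sides of a plane are separated. Adding a small multiple of one system of functions to another gives the following.

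\begin{observation}\label{obs:nest}
Let a family of finite sets be partitioned into groups. If the unions of the groups are separated and each group is separated, then the whole family is separated.
\end{observation}

Separation is our tool for finding the triangulation required in \cref{lem:blowup}(i).

\begin{lemma}\label{lem:extend}
Let $K_1,\dots,K_r$ be separated sets of vertices of $P$. Suppose that each $K_i$ consists of the vertices of one or more vertex-disjoint ears and one further vertex $w_i$, and that the chord of each such ear $ass'a'$ pierces the triangle $w_iss'$. Then some triangulation of $P$ contains all these ears.
\end{lemma}
\begin{proof}
Lift each $v\in K_i$ to height $G_i(v)$, and each remaining vertex $v$ to height $1+\max_jG_j(v)$. The lower hull induces a subdivision of $P$ in which every $\conv K_i$ is a cell. \emph{Pulling} a vertex $w$ replaces every cell containing $w$ by the pyramids with apex $w$ over its facets that avoid $w$. Pulling all vertices, in any order, refines a subdivision to a triangulation~\cite{DRS}. We pull $w_1,\dots,w_r$ first.

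For an ear $ass'a'$ in $K_i$, the triangles $ass'$ and $a'ss'$ are facets of $\conv K_i$. So we obtain the tetrahedra $w_iass'$ and $w_ia'ss'$. As $aa'$ pierces their common triangle, their union is a convex bipyramid. Without changing its boundary, we retriangulate it by the three tetrahedra around $aa'$. One of these is the ear. The bipyramids of different ears have disjoint interiors, so we can do this for all ears at once.
\end{proof}

\section{Conflict graphs with a large gap}\label{sec:conflict}

In this section, we define the intermediate problem of our reduction. An \emph{allocation instance} consists of a set $I$ of \emph{slots}, a set $E$ of \emph{requests}, and a set $[q]=\{1,\dots,q\}$ of \emph{players}. Every request $e$ has a player $p(e)$ and a non-empty list $L(e)\subseteq I$, and every player has a request. An \emph{allocation} is a map $A\colon I\to[q]$. It \emph{serves} $e$ if $A(i)=p(e)$ for some $i\in L(e)$. The instance is \emph{satisfiable} if a single allocation serves all requests.

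The \emph{conflict graph} $H$ of depth $d$ has a vertex $(g,o)$ for every $g=(e_1,\dots,e_d)\in E^d$ and every $o=(i_1,\dots,i_d)$ with $i_k\in L(e_k)$ for all $k$. We call $o$ an \emph{option} of $g$. Let $(g,o)$ and $(g',o')$ be vertices with $g\ne g'$, and let $k$ be the first index with $e_k\ne e'_k$. The two vertices are \emph{in conflict} if
\[
  p(e_k)\ne p(e'_k)\qquad\text{and}\qquad (i_1,\dots,i_k)=(i'_1,\dots,i'_k).
\]
Two vertices of $H$ are adjacent if they are in conflict or have the same $g$. We write $\ind(H)$ for the size of a largest independent set.

\begin{proposition}\label{prop:gap}
For every integer $M\ge1$ there is a depth $d$ such that it is NP-hard to distinguish satisfiable allocation instances from those with $\ind(H)\le\frac2M|E|^d$.
\end{proposition}

We reduce from \textsc{Label Cover}. An instance is a bipartite graph with sides $U$ and $V$, together with a map $\pi_{uv}\colon[q]\to[q]$ for each edge $uv$, where $u\in U$. A labeling $\ell\colon U\cup V\to[q]$ \emph{satisfies} $uv$ if $\pi_{uv}(\ell(u))=\ell(v)$. The PCP theorem and parallel repetition give the following.

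\begin{theorem}[\cite{ALMSS,AS,Raz}]\label{thm:lc}
For every $\delta>0$ there is a $q\ge2$ such that it is NP-hard to distinguish \textsc{Label Cover} instances in which some labeling satisfies all edges from those in which no labeling satisfies more than a $\delta$-fraction of the edges.
\end{theorem}

\subparagraph{Reduction from \textsc{Label Cover}.}
Take $\delta=1/(2M)$ and let $I=(U\cup V)\times[q]$. One player is the \emph{checker}, and the other $q-1$ are \emph{dummies}. Every edge $uv$ contributes the following $q^2$ requests.
\begin{itemize}
\item For each $b\in[q]$, the checker has a request with list $\{(u,a):\pi_{uv}(a)=b\}\cup\{(v,b'):b'\ne b\}$.
\item Each dummy has one request with list $\{u\}\times[q]$ and $q-1$ requests with list $\{v\}\times[q]$.
\end{itemize}
Suppose that $\ell$ satisfies all edges. For each vertex $x$, give $(x,\ell(x))$ to the checker and one of the other slots of $x$ to each dummy. The checker's request for $uv$ and $b$ is served by $(u,\ell(u))$ if $\ell(v)=b$, and by $(v,\ell(v))$ otherwise. So the allocation instance is satisfiable.

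For the rest of the section, assume that no labeling satisfies more than a $\delta$-fraction of the edges. We first show that a few allocations cannot serve all requests equally often.

\begin{lemma}\label{lem:spread}
Given allocations $A_1,\dots,A_c$, let $S(e)$ be the number of pairs $(j,i)$ with $i\in L(e)$ and $A_j(i)=p(e)$. For a uniformly random request $e$, we have $\mathbb E[S(e)]=c$. If $1\le c\le M$, then moreover $\mathbb E\bigl[\sqrt{S(e)}\bigr]\le\sqrt c-\omega$, where $\omega=1/(36q^2M^2)$.
\end{lemma}
\begin{proof}
Consider the requests of an edge $uv$. For every player, a slot of $u$ is in exactly one of that player's lists, and a slot of $v$ is in exactly $q-1$ of them. So $S$ sums to $c(q+q(q-1))=cq^2$ over these $q^2$ requests. This gives the first claim.

Let $1\le c\le M$, and call an edge \emph{balanced} if all its requests have $S(e)=c$. Let $n_x(a)$ be the number of allocations that give $(x,a)$ to the checker. If $uv$ is balanced, each dummy receives $c$ of the $qc$ copies of the slots of $u$. Hence $\sum_an_u(a)=c$, and likewise $\sum_bn_v(b)=c$. The checker's requests then yield $\sum_{a:\pi_{uv}(a)=b}n_u(a)=n_v(b)$ for all $b$.

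Independently, give each endpoint $x$ of a balanced edge the label $a$ with probability $n_x(a)/c$. A balanced edge is satisfied with probability $\sum_b(n_v(b)/c)^2\ge1/c\ge 1/M$. Thus at most half of the edges are balanced, and $S(e)\ne c$ with probability at least $1/(2q^2)$. Finally,
\[
  \sqrt S=\sqrt c+\frac{S-c}{2\sqrt c}-\frac{(\sqrt S-\sqrt c)^2}{2\sqrt c}.
\]
For an integer $S\ne c$, we have $|\sqrt S-\sqrt c|\ge1/(3\sqrt c)$, so the last fraction is at least $1/(18M^2)$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of \cref{prop:gap}]
Let $d=M/\omega$, and let $\mathcal S$ be a non-empty independent set of $H$. For $\bar e\in E^k$, let $X(\bar e)$ be the number of sequences $\bar\imath\in I^k$ such that, for some $(g,o)\in\mathcal S$, the tuple $g$ starts with $\bar e$ and $o$ starts with $\bar\imath$. The empty sequence has $X=1$.

Fix $\bar e\in E^{k-1}$, one of its $c=X(\bar e)$ sequences $\bar\imath$, and a slot $i$. Consider the members $(g,o)$ of $\mathcal S$ in which $g$ starts with $\bar e$ and $o$ starts with $(\bar\imath,i)$. They all have the same player $p(e_k)$, since no two of them are in conflict. Let $A_{\bar\imath}(i)$ be this player, or any player if there is no such member. For the resulting $c$ allocations, $X(\bar e,e)\le S(e)$ holds for every request $e$.

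Now pick $g\in E^d$ uniformly at random, and let $X_k$ be the value of $X$ on its first $k$ entries. \Cref{lem:spread}, together with Jensen's inequality when $c=0$ or $c>M$, gives $\mathbb E[X_k]\le1$ for all $k$ and
\[
  0\le\mathbb E\bigl[\sqrt{X_d}\bigr]\le1-\omega\sum_{k=0}^{d-1}\Pr[1\le X_k\le M].
\]
So $\Pr[1\le X_k\le M]\le1/M$ for some $k$, and $\Pr[X_k>M]\le1/M$ by Markov's inequality. If $g$ occurs in $\mathcal S$, then $X_k\ge1$. As each $g$ occurs at most once, $|\mathcal S|\le\frac2M|E|^d$.
\end{proof}

\section{A robust gadget}\label{sec:gadget}

We now construct a family of $3^h$ future ears. Eventually, no more than $2^h$ of them can be active unless the triangulation joins them to a distant vertex in the plane $y=0$. The size of the family depends only on $h$.

The \emph{roof} is the surface $z=-|x|$. Its \emph{left} and \emph{right} halves, given by $x\le0$ and $x\ge0$, meet in the $y$-axis. Let $a,a'$ be points with $x(a)<0<x(a')$, and consider the plane through them that is parallel to the $y$-axis. A point is \emph{above} or \emph{below} $aa'$ if it lies strictly above or strictly below this plane in the $z$-direction.

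Our families $F$ are indexed by the words in $\{1,2,3\}^h$. For a word $\nu$, let $F_\nu$ consist of the members whose index starts with $\nu$. Words of length less than $h$ are called \emph{nodes}. Each member has a left end, a right end, and one or more walls.

\begin{definition}\label{def:shield}
A point $v$ is \emph{shielded} at a node $\nu$ if the following holds for every left end $a$ and every right end $a'$ in $F_{\nu2}$, not necessarily of the same member, and for all walls $W_1$ in $F_{\nu1}$ and $W_3$ in $F_{\nu3}$: the point $v$ is above $aa'$, or the triangle $aa'v$ crosses $W_1$ or $W_3$.
\end{definition}

This property survives small perturbations. We also apply it to two symbolic points $\pm\infty$, for which $aa'v$ is the half-strip over $aa'$ in the positive or negative $y$-direction.

\subparagraph{Nested walls.}
We begin with members that consist of a single wall. For $l,r>0$ and an affine function $f\colon\mathbb R\to\mathbb R$, let $W(l,r,f)$ be the triangle with left end $(-l,f(-l),-l)$, top $(0,f(0),0)$, and right end $(r,f(r),-r)$. It lies in the plane $y=f(x)$. Two of its sides are on the roof, and the rest is strictly below the roof. Its \emph{shadow} is its projection to the $xy$-plane, which is a segment.

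\begin{lemma}\label{lem:walls}
For every $h\ge0$ there is a family $F$ of $3^h$ walls $W(l,r,f)$ with rational vertices, pairwise disjoint shadows, and $0.9<l,r<1.1$, with the following property. At every node $\nu$, the points $\pm\infty$ and all vertices of $F$ other than the ends in $F_{\nu2}$ are shielded.
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=2.6,yscale=1.3]
\draw[thick] (-1.5,0) node[left]{$a_3$} -- (0.5,0) node[above left]{$a_3'$};
\draw[thick] (-1,1.75) node[above right]{$a_2$} -- (1,-0.25) node[right]{$a_2'$};
\draw[thick,->] (-1.25,0.07) -- (-0.95,2.47) node[right]{to $a_1'$};
\node[above right] at (-1.23,0.07) {$a_1$};
\draw[dashed] (-1.5,0) -- (-1,1.75);
\draw[dashed] (-1.25,0.07) -- (1,-0.25);
\end{tikzpicture}
\caption{Shadows of the three walls that replace one wall, not to scale. The dashed segment $a_2a_3$ meets $W_1$, and the dashed segment $a_1a_2'$ meets $W_3$.}
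\label{fig:pinwheel}
\end{figure}

\begin{proof}
For $h=0$, take $W(1,1,0)$. Given the family for $h$, we first perturb it so that no end of a wall lies in the plane of another wall. We then replace every wall $W(l,r,f)$ by the three walls
\begin{align*}
W_1&=W(l+\delta,\ r-2\delta,\ f+\mu\varphi_1), & \varphi_1(x)&=\kappa+(l+r)(x+l+\delta)/\delta,\\
W_2&=W(l,\ r,\ f+\mu\varphi_2), & \varphi_2(x)&=r-\delta-x,\\
W_3&=W(l+2\delta,\ r-2\delta,\ f),
\end{align*}
see \cref{fig:pinwheel}. The positive rationals $\delta,\kappa,\mu$ are chosen sufficiently small, in this order. The new walls are then close to their parent. So shielding at the old nodes and the bounds on $l$ and $r$ persist, and walls with different parents have disjoint shadows. Also, as $\mu\to0$, the ends of walls with a different parent stay bounded away from the plane $y=f(x)$.

It remains to consider one new node. The map $(x,y,z)\mapsto(x,(y-f(x))/\mu,z)$ preserves the roof, crossings, and the relation ``above''. After applying it, the three walls lie in the planes $y=\varphi_1(x)$, $y=\varphi_2(x)$, and $y=0$, and they no longer depend on $\mu$. Let $a_j$ and $a_j'$ be the left and right end of $W_j$.

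We have $\varphi_1>0$ for $x\ge-l-\delta$, and $\varphi_1>\varphi_2$ for $x\ge-l$, and $\varphi_2>0$ for $x\le r-2\delta$. Thus the three shadows are disjoint. We now check that all required points are shielded.
\begin{description}
\item[All tops, $a_1'$, and $a_3'$.] These points lie on the roof with $-l<x<r$, so they are above $a_2a_2'$.

\item[The end $a_1$.] The segment $a_1a_2'$ runs from $y=\kappa$ to $y=-\delta$. It passes through the plane $y=0$ at a point strictly below the roof. As $\kappa\to0$, this point tends to $(-l-\delta,0,-l-\delta)$, which is in the relative interior of the left side of $W_3$. So for small $\kappa$, the segment pierces $W_3$, and the triangle $a_2a_2'a_1$ crosses $W_3$.

\item[The end $a_3$.] The segment $a_3a_2$ lies on the roof. At $x=-l-\delta$ it has $y=\varphi_2(-l)/2>\kappa=\varphi_1(-l-\delta)$, and at $x=-l$ it has $y=\varphi_2(-l)<\varphi_1(-l)$. It therefore passes through the plane of $W_1$ at a relative interior point of the left side of $W_1$. Arbitrarily close to this point, the relative interior of $a_2a_2'a_3$ meets the plane of $W_1$, and it does so strictly below the roof. Hence $a_2a_2'a_3$ crosses $W_1$.

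\item[The points $\pm\infty$.] Take a point in the relative interior of $a_2a_2'$ close to $a_2$. Its projection to the $xz$-plane is interior to the projections of both $W_1$ and $W_3$, and it satisfies $0<y<\varphi_1(x)$. So the half-strip toward $+\infty$ crosses $W_1$, and the half-strip toward $-\infty$ crosses $W_3$.

\item[Ends of walls with a different parent.] As $\mu\to0$, these points have bounded $x$ and $z$, while $|y|\to\infty$. By the previous case, they are shielded for small $\mu$.\qedhere
\end{description}
\end{proof}

\subparagraph{From walls to tetrahedra.}
Next, we split each top into two points. As for ears, the walls of the resulting tetrahedron $ass'a'$ are the triangles $ava'$ with $v\in ss'$.

\begin{proposition}\label{prop:gadget}
For every $h$ there are integers $D\ge10$ and $Y$, and a family $F$ of $3^h$ tetrahedra $ass'a'$ with rational vertices, with the following properties.
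\begin{description}
\item[(G1)] The tops $s,s'$ lie on the $y$-axis. The ends $a$ and $a'$ lie on the left and right half of the roof, with $0.9<|x|<1.1$. The \emph{left triangles} $ass'$ are pairwise disjoint, and so are the \emph{right triangles} $a'ss'$.
\item[(G2)] At every node $\nu$, all vertices of $F$ other than the ends in $F_{\nu2}$ are shielded. So are all points with $|x|\le2$, $-D\le z\le0$, and $|y|\ge Y$.
\item[(G3)] For every point $w=(x,0,z)$ with $0\le x\le0.1$ and $-D\le z\le1-D$, each chord $aa'$ pierces the corresponding triangle $wss'$.
\end{description}
\end{proposition}
\begin{proof}
In \cref{lem:walls}, replace each top $(0,f(0),0)$ by the points $(0,f(0)\pm\tau,0)$. For small rational $\tau>0$, we get (G1), and all shielding persists. The chord $aa'$ passes through the plane $x=0$ at a point with $y=f(0)$ and $z<0$. It thus pierces the half-strip that hangs from $ss'$ in the negative $z$-direction, which gives (G3) for large $D$. Since $\pm\infty$ are shielded, we can then choose $Y$ large enough for (G2).
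\end{proof}

\section{Hardness of approximation}\label{sec:hardness}

In this section, we prove our main result.

\main*

Fix constants $h$ and $d$, the gadget of \cref{prop:gadget}, and an allocation instance with conflict graph $H$ of depth $d$. We place one copy of the gadget for every $g\in E^d$ and one target for every vertex of $H$. Each copy is flattened so that it almost lies in a plane, and this plane contains its targets. The planes are disjoint near the roof. They intersect only just before they reach the targets, and this is where the conflicts occur.

\subparagraph{Planes and targets.}
We write $t=z+D$ and use $x,y,t$ as coordinates. All gadget vertices will project into the rectangle $R=[-2,2]\times[D-2,D]$ of the $xt$-plane. Number the slots $1,\dots,|I|$. Number the requests $1,\dots,m$ so that $p$ is non-decreasing. As every player has a request, $p(e)-p(e')\le e-e'$ whenever $e>e'$.

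Let $\zeta$ and then $\sigma$ be sufficiently small, and put $\rho_k=\zeta^{4k+2}$. For $g=(e_1,\dots,e_d)$ and an option $o=(i_1,\dots,i_d)$ of $g$, define
\[
  f_g(t)=\sum_{k=1}^d\sigma^k\bigl(e_kt-p(e_k)\rho_k\bigr),\qquad
  x_{g,o}=\sum_{k=1}^d\zeta^{4k}\bigl(i_k+\zeta^3e_k\bigr),\qquad
  t_{g,o}=\zeta^{4d}x_{g,o}^2 .
\]
Let $\Pi_g$ be the plane $y=f_g(t)$. The \emph{target} $w_{g,o}$ is the point of $\Pi_g$ with $x=x_{g,o}$ and $t=t_{g,o}$. Its \emph{sector} is the following subset of the $xt$-plane:
\[
  C_{g,o}=\bigl\{(x,t): t_{g,o}<t\le1,\ |x-x_{g,o}|\le(t-t_{g,o})/(2D)\bigr\}.
\]

\begin{lemma}\label{lem:layout}
The following hold.
\begin{description}
\item[(L1)] The numbers $x_{g,o}$ are distinct and lie in $(0,0.1]$. For $g\ne g'$, the plane $\Pi_g$ contains no target of $g'$ and does not meet $\Pi_{g'}$ over $R$.
\item[(L2)] If $(g,o)$ and $(g',o')$ are in conflict, then $C_{g,o}\cap C_{g',o'}$ contains a segment at whose endpoints $f_g-f_{g'}$ has opposite signs.
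\item[(L3)] For $1\le k\le d$, there are affine functions $G^k_{g,o}$ that depend only on the first $k$ entries of $g$ and $o$ and have the following property. Suppose that $g,g'$ first differ at index $k$, that $o,o'$ agree before index $k$, and that $(g,o)$ and $(g',o')$ are not in conflict. Then $G^k_{g,o}>G^k_{g',o'}$ at $w_{g,o}$ and on the part of $\Pi_g$ over $R$.
\end{description}
\end{lemma}
\begin{proof}
Asymptotic notation refers to $\zeta\to0$ for the fixed instance. The numbers $x_{g,o}$ are $\Theta(\zeta^4)$, and they are distinct because the exponents $4k$ and $4k+3$ are all different. In particular, $0<t_{g,o}=O(\zeta^{4d+8})$.

Let $g$ and $g'$ first differ at index $k$, and abbreviate $e=e_k$, $e'=e'_k$, $p=p(e)$, and $p'=p(e')$. As $\sigma\to0$, the function $\sigma^{-k}(f_g-f_{g'})$ tends to
\[
  \Delta(t)=(e-e')t-(p-p')\rho_k .
\]
The zero of $\Delta$ is $0$ if $p=p'$, and it lies in $[\rho_k/m,\rho_k]$ otherwise. So $\Delta$ vanishes neither on $[D-2,D]$ nor at the $t$-coordinate of any target. This gives (L1).

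In the case of a conflict, $p\ne p'$ and $|x_{g,o}-x_{g',o'}|=O(\zeta^{4k+3})$. Consider the segment with $x=x_{g,o}$ and $\rho_k/(2m)\le t\le2\rho_k$. In this range of $t$, both sectors have width $\Omega(\zeta^{4k+2})$, so both contain the segment. Since $\Delta$ changes its sign along the segment, (L2) follows.

For (L3), define the affine function $u$ and the number $\xi$ by
\[
  u=\sigma^{-k}\Bigl(y-\sum_{j<k}\sigma^j\bigl(e_jt-p(e_j)\rho_j\bigr)\Bigr),\qquad
  \xi=\sum_{j\le k}\zeta^{4j}\bigl(i_j+\zeta^3e_j\bigr),
\]
and let
\[
  G^k_{g,o}=2e(u+p\rho_k)-e^2t+\zeta^{1-4k}(2\xi x-\xi^2).
\]
The vertex $(g',o')$ has the same function $u$; let $\xi'$ be its value of $\xi$. On $\Pi_g$, the function $u$ tends to $et-p\rho_k$ as $\sigma\to0$. Hence $G^k_{g,o}-G^k_{g',o'}$, restricted to $\Pi_g$, tends to
\begin{equation}\label{eq:sep}
  (e-e')^2t\;+\;2e'(p-p')\rho_k\;+\;\zeta^{1-4k}(\xi-\xi')(2x-\xi-\xi').
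\end{equation}
It suffices to show that \eqref{eq:sep} is positive at the relevant points. Over $R$, the first term is at least $D-2$. The other two are $O(\zeta)$, because $\xi-\xi'=O(\zeta^{4k})$.

At $w_{g,o}$, the first term is positive. Further, $x=\xi+O(\zeta^{4k+4})$ and $|\xi-\xi'|=\Omega(\zeta^{4k+3})$. So the third term equals $(1+o(1))\zeta^{1-4k}(\xi-\xi')^2$ and is positive as well. If $p=p'$, the second term vanishes. Otherwise $i_k\ne i'_k$, as there is no conflict. Then the third term is $\Omega(\zeta^{4k+1})$ and outweighs the second, which is $O(\zeta^{4k+2})$.
\end{proof}

\subparagraph{Assembling the polytope.}
For sufficiently small $\lambda>0$, let $F^g$ be the image of the gadget under the affine map
\[
  T_g(x,y,z)=\bigl(x,\ f_g(z+D)+\lambda y,\ z\bigr).
\]
This map preserves the roof and sends the plane $y=0$ to $\Pi_g$. After a small perturbation, the points constructed so far are the vertices of our polytope.

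\begin{proposition}\label{prop:polytope}
In polynomial time, we can compute a simplicial polytope $P$ whose vertices are the targets $w_{g,o}$ and the vertices of families $F^g$, $g\in E^d$, of $3^h$ ears each. All ears are vertex-disjoint, and the following hold.
\begin{description}
\item[(P1)] For every left end $a$ and every right end $a'$, we have $x(a)<0<x(a')$, all tops are above $aa'$, and all targets are below $aa'$.
\item[(P2)] At every node $\nu$ of $F^g$, all vertices of $P$ are shielded, except possibly the ends in $F^g_{\nu2}$ and the targets of $g$.
\item[(P3)] For every ear $ass'a'$ of $F^g$ and every option $o$ of $g$, the chord $aa'$ pierces $w_{g,o}ss'$.
\item[(P4)] Let $(g,o)$ and $(g',o')$ be in conflict. If $a,a'$ are a left and a right end in $F^g$, and $b,b'$ are a left and a right end in $F^{g'}$, then $aa'w_{g,o}$ crosses $bb'w_{g',o'}$.
\item[(P5)] Under the hypotheses of (L3), we have $G^k_{g,o}>G^k_{g',o'}$ at $w_{g,o}$ and at all vertices of $F^g$.
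\end{description}
\end{proposition}
\begin{proof}
We first verify (P1)--(P5) for the unperturbed points. Properties (P1) and (P3) follow from (G1) and (G3). As $\lambda\to0$, the vertices of $F^g$ approach the part of $\Pi_g$ over $R$, so (L3) gives (P5). By (L1), the map $T_g^{-1}$ sends the vertices and targets of every other gadget to points with $|y|\ge Y$ once $\lambda$ is small. Hence (G2) gives (P2).

For (P4), note that the ends have $|x|>0.9$ and $D-2<t<D$, while $0<x_{g,o}\le0.1$. Therefore $C_{g,o}$ lies in the interior of the projection of $aa'w_{g,o}$ to the $xt$-plane. The same holds for the second triangle and $C_{g',o'}$. As $\lambda\to0$, the planes of the two triangles tend to $\Pi_g$ and $\Pi_{g'}$. So along the segment from (L2), the difference of their $y$-coordinates changes its sign, and the triangles cross.

It remains to turn the tetrahedra into ears. By (G1) and (L1), all left triangles are pairwise disjoint for small $\lambda$. We claim that their vertex sets are separated. They lie in the left half of the roof, and each has one side on the $y$-axis. In any subfamily of two or more, choose a triangle $ass'$ whose end $a$ has the largest $|x|$. Every other triangle stays within the $x$-range of $ass'$ and is disjoint from it. So it lies strictly beyond the line $as$ or strictly beyond the line $as'$. A slight translate of one of these lines therefore avoids all triangles of the subfamily and splits it into two non-empty parts. The claim follows by induction from \cref{obs:nest}.

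Linear programming now yields separating affine functions $G_j$ of polynomial bit size, where $j$ runs over all tetrahedra. In the same way, we obtain functions $G_j'$ for the right triangles. For sufficiently small $\eta>0$, consider the planes
\[
  Z_j\colon\ z-x+\eta G_j=0\qquad\text{and}\qquad Z_j'\colon\ z+x+\eta G_j'=0,
\]
which are close to the planes of the two halves of the roof. In the $j$th tetrahedron, move the left end onto $Z_j$ and the right end onto $Z_j'$, both in the $z$-direction. Move the two tops onto the line $Z_j\cap Z_j'$, keeping their $y$-coordinates. All displacements tend to $0$ with $\eta$.

At a vertex of the left triangle of a tetrahedron $i\ne j$, we now have $z-x+\eta G_j=\eta(G_j-G_i)<0$. At right ends and at targets, the same expression is negative because $z-x<0$. Hence $Z_j$ supports the convex hull exactly in the $j$th left triangle. Likewise, $Z_j'$ supports it exactly in the $j$th right triangle. Thus all tetrahedra are ears.

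The targets have distinct $x$-coordinates and lie on the parabolic cylinder $t=\zeta^{4d}x^2$. The tangent plane at a target has all other points strictly on one side, so the targets are vertices too.

Finally, move the $j$th vertex by $\eta'(j,j^2,j^3)$ for sufficiently small $\eta'>0$. The orientation determinant of any four vertices is a polynomial in $\eta'$ whose leading coefficient is a non-zero Vandermonde determinant. So no four vertices are coplanar, and $P$ is simplicial. Triangular facets and vertices survive this step, and (P1)--(P5) survive both perturbations.
\end{proof}

\subparagraph{Triangulations of the blowup.}
Let $N=3^h|E|^d$ be the number of ears, let $n_0$ be the number of vertices of $P$, and consider $\beta\cdot P$. The chain vertices are arbitrarily close to the segments $ss'$. We can thus choose $\gamma$ so that they are above every segment between a left and a right end, and so that (P2) also holds with the triangles $av_ja'$ as walls.

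\begin{lemma}\label{lem:yes}
If the allocation instance is satisfiable, then $\mt(\beta\cdot P)\le\beta N+n_0^4$.
\end{lemma}
\begin{proof}
Fix an allocation $A$ that serves all requests. For each request $e$, choose a slot $i(e)\in L(e)$ with $A(i(e))=p(e)$. For $g=(e_1,\dots,e_d)$, let $o(g)=(i(e_1),\dots,i(e_d))$. No two vertices $(g,o(g))$ are in conflict, because requests of different players have different slots. Let $K_g$ consist of $w_{g,o(g)}$ and the vertices of $F^g$.

Fix $\bar e\in E^{k-1}$. For each $e\in E$, take the union of all $K_g$ for which $g$ starts with $(\bar e,e)$. These tuples $g$ share the function $G^k_{g,o(g)}$, and by (P5) these functions show that the $m$ unions are separated. Applying \cref{obs:nest} for $k=d-1,\dots,1$, we see that all the sets $K_g$ are separated. By (P3) and \cref{lem:extend}, some triangulation of $P$ contains all ears. Now \cref{lem:blowup}(i) applies.
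\end{proof}

For the other direction, we show that a gadget with many active ears has to choose an option.

\begin{lemma}\label{lem:force}
If more than $2^h$ ears of $F^g$ are active in a triangulation $\T$ of $\beta\cdot P$, then $\T$ has a face $aa'w_{g,o}$, where $a,a'$ are a left and a right end in $F^g$ and $o$ is an option of $g$.
\end{lemma}
\begin{proof}
There is a node $\nu$ such that each of $F^g_{\nu1}$, $F^g_{\nu2}$, and $F^g_{\nu3}$ contains an active ear. Otherwise, the indices of the active ears would be the leaves of a binary tree of depth $h$. So $\T$ contains a wall $W_1$ from $F^g_{\nu1}$ and a wall $W_3$ from $F^g_{\nu3}$. It also contains an edge from a left end in $F^g_{\nu2}$ to a right end in $F^g_{\nu2}$. Among all such edges, let $aa'$ meet the plane $x=0$ at the smallest $z$-coordinate.

By (P1), the targets are below $aa'$. The segment from the midpoint of $aa'$ to a target has an initial piece in a single tetrahedron of $\T$. This tetrahedron has $aa'$ as an edge and contains points below $aa'$. Hence $\T$ has a face $aa'v$ with $v$ below $aa'$. In particular, $v$ is not a chain vertex.

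If $v$ were a left end in $F^g_{\nu2}$, the edge $va'$ would meet $x=0$ at a smaller $z$-coordinate than $aa'$. For a right end, the same would hold for $av$. Moreover, $v$ is not shielded at $\nu$, since $aa'v$ crosses neither $W_1$ nor $W_3$. By (P2), $v$ is a target of $g$.
\end{proof}

\begin{lemma}\label{lem:no}
We have $\displaystyle\mt(\beta\cdot P)\ge\beta N\Bigl(2-\frac{\ind(H)}{|E|^d}-\Bigl(\frac23\Bigr)^h\Bigr)$.
\end{lemma}
\begin{proof}
Consider any triangulation. For every $g$ with more than $2^h$ active ears, select one vertex $(g,o)$ of $H$ as in \cref{lem:force}. No two faces of the triangulation cross, so by (P4) the selected vertices are independent in $H$. Thus at most $3^h\ind(H)+2^h|E|^d$ ears are active, and \cref{lem:blowup}(ii) gives the bound.
\end{proof}

We can now combine the two estimates.

\begin{proof}[Proof of \cref{thm:main}]
We may assume that $\eps<1$ is rational. Choose $M$ and $h$ such that $2/M\le\eps/4$ and $(2/3)^h\le\eps/4$, and let $d$ be the depth from \cref{prop:gap}. Given an allocation instance, construct $P$ and set $\beta=\lceil4n_0^4/\eps\rceil$. The simplicial polytope $\beta\cdot P$ can be computed in polynomial time. Its number of vertices $n=n_0+(\beta-1)N$ satisfies $\beta N\le n\le(1+\eps/4)\beta N$.

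If the instance is satisfiable, then \cref{lem:yes} gives $\mt(\beta\cdot P)\le\beta N+n_0^4\le(1+\eps)n$. If $\ind(H)\le\frac2M|E|^d$, then \cref{lem:no} gives
\[
  \mt(\beta\cdot P)\ge\Bigl(2-\frac\eps2\Bigr)\beta N\ge\frac{2-\eps/2}{1+\eps/4}\,n\ge(2-\eps)n.
\]
By \cref{prop:gap}, distinguishing the two cases is NP-hard.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the approximation threshold for minimum triangulations of convex $3$-polytopes. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm achieves a better constant than coning from an arbitrary vertex. At the level of constant factors, the barrier that Chin, Fung, and Wang found for combinatorial algorithms thus applies to all efficient algorithms.

Several questions remain. Our $\eps$ is a constant, so it is open how far the lower-order term in the ratio $2-\Omega(1/\sqrt n)$ can be improved. In dimension at least $4$, the true threshold may well exceed $2$. Finally, \cref{lem:force} relies on the tetrahedra meeting face to face and using only vertices of the polytope. It would be interesting to know whether ratios below $2$ become possible for dissections, or when Steiner points are allowed.

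\end{document}
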